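\documentclass[11pt]{amsart}
\usepackage[left=1in, right=1in, top=1.3in, bottom=1.3in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\s}{{\underline{s}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
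\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Dynamical approximation along almost every bounded ray]{Dynamical approximation of exponentials along almost every parameter ray of bounded address}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
To a bounded external address $\s=s_1s_2\ldots$ we attach the angles $\theta_d=\sum s_nd^{-n}$. We prove that, outside a set of addresses of Hausdorff dimension zero, the exponential parameter ray at address $\s$ lands at a map $\lambda\exp(z)$, the Multibrot rays at the angles $\theta_d$ land at polynomials $\lambda_d(1+\frac zd)^d$, and $\lambda_d\to\lambda$ with a complete asymptotic expansion in powers of $1/d$. Such an approximation was previously known for the countably many postsingularly finite exponentials, without a rate. For those maps, and for all exponentials whose postsingular set is a bounded subset of the Julia set, we show that $\lambda_d$ is a convergent power series in $1/d$ and that the postsingular dynamics is preserved.
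\end{abstract}
\maketitle

\section{Introduction}
The exponential map $p_\lambda(z)=\lambda\exp(z)$ is the limit of the unicritical polynomials $p_{d,\lambda}(z)=\lambda(1+z/d)^d$, and one would like to know how much of the structure of the Multibrot sets survives in this limit. The authors of \cite{BDH} proved convergence of hyperbolic components and of certain parameter rays. Landing points of rays are harder to follow, because they lie in the bifurcation locus. Mukundan \cite{Muk} showed that every postsingularly finite (psf) map $p_\lambda$ is a limit of postcritically finite polynomials $p_{d,\lambda_d}$ with the same postsingular portrait, and that the $\lambda_d$ are landing points of parameter rays whose angles depend rationally on $d$. Mukundan, Prochorov and Reinke \cite{MPR} extended the first of these statements to all psf entire maps. Both proofs take place in a finite dimensional Teichm\"uller space. They reach countably many exponential maps and give no rate of convergence.

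In this article we remove the finiteness assumption. The first difficulty is that the expected limit is not known to exist. Almost every ray of a Multibrot set lands, by the theorems of Fatou and Beurling \cite{Beu} applied to the Riemann map of its complement. The set of escaping exponential parameters has no interior, so there is no such map in that family. Exponential parameter rays are known to land at periodic and preperiodic addresses (see \cite{RS,LSV}) and at fast addresses \cite{FRS}, which are unbounded. Benini \cite{Ben} proved rigidity for combinatorially non-recurrent parameters. A typical bounded address is recurrent, and we know of no earlier landing theorem that applies to it. In the dynamical plane, rays at bounded addresses can fail to land even for psf maps \cite{Rem}.

\subsection{Results}
For $M\geq1$ let $\Sigma_M=\{-M,\dots,M\}^{\N}$, where two addresses that first differ in the $n$th entry are at distance $2^{-n}$. Given $\s=s_1s_2\ldots\in\Sigma_M$, put
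\[
\theta_d(\s)=\sum_{n\geq1}\frac{s_n}{d^n}.
\]
Let $R_d(\theta)$ be the parameter ray at angle $\theta \pmod 1$ of the Multibrot set $\mathcal M_d$. For $c\neq 0$, the polynomial $z^d+c$ is affine conjugate to $p_{d,\lambda}$ with $\lambda=dc^{d-1}$. We write $\Gamma_{1/d,\s}$ for the image of $R_d(\theta_d(\s))$ in the $\lambda$-plane, and $\Gamma_{0,\s}$ for the exponential parameter ray at address $\s$. All these curves are parametrized by $t\in(0,\infty)$ as in Section~\ref{sec:rays}.

\begin{maintheorem}\label{thm:A}
For every $M\geq1$ there is a set $\mathcal N_M\subset\Sigma_M$ of Hausdorff dimension zero such that the following hold for all $\s\in\Sigma_M\setminus\mathcal N_M$.
\begin{enumerate}
\item The exponential parameter ray at address $\s$ lands at some $\lambda\in\C^*$.
\item For every $d\geq2M+1$ the ray $R_d(\theta_d(\s))$ lands at a point $c_d$. With $\lambda_d=dc_d^{d-1}$, we have $p_{d,\lambda_d}\to p_\lambda$ locally uniformly on $\C$.
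\item There are $a_1,a_2,\ldots\in\C$ such that, for every $J\geq1$,
\[
\lambda_d=\lambda+\frac{a_1}{d}+\dots+\frac{a_{J-1}}{d^{J-1}}+O(d^{-J})\qquad\text{as }d\to\infty.
\]
\item The rays converge up to their landing points: $\Gamma_{1/d,\s}\to\Gamma_{0,\s}$ uniformly on $(0,T]$ for every $T>0$.
\end{enumerate}
\end{maintheorem}

In particular, these conclusions hold almost surely for every ergodic shift-invariant measure of positive entropy on $\Sigma_M$.

Our second theorem has no exceptional set. We denote by $\Post(f)$ the closure of the orbit of the singular value $0$, including $0$ itself.

\begin{maintheorem}\label{thm:B}
Suppose that $\Post(p_\lambda)$ is a bounded subset of the Julia set of $p_\lambda$. There are a holomorphic function $\Lambda$, defined near $0$ with $\Lambda(0)=\lambda$, and a bounded address $\s$, such that the parameters $\lambda_d=\Lambda(1/d)$ have the following properties for all large $d$.
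\begin{enumerate}
\item $p_\lambda|\Post(p_\lambda)$ is conjugate to $p_{d,\lambda_d}|\Post(p_{d,\lambda_d})$ by a homeomorphism fixing $0$.
\item $\Gamma_{0,\s}$ lands at $\lambda$, and $R_d(\theta_d(\s))$ lands at a point $c_d$ with $dc_d^{d-1}=\lambda_d$.
\end{enumerate}
Writing $z_k=p_\lambda^{\circ(k-1)}(0)$ and $D_k=(p_\lambda^{\circ(k-1)})'(0)$, we have
\begin{equation}\label{eq:a1}
\Lambda'(0)=\frac\lambda2\cdot\frac{\sum_{k\geq1}z_k^2/D_k}{\sum_{k\geq1}1/D_k}.
\end{equation}
If $p_\lambda$ is psf, then $\s$ can be any preperiodic address whose dynamic ray lands at $0$.
\end{maintheorem}

Theorem~\ref{thm:B} contains the main theorem of \cite{Muk} (Example~\ref{ex:psf}), and the resulting rate $O(1/d)$ cannot be improved in general (Example~\ref{ex:sharp}). Boundedness is necessary for a conjugacy as in (1) with a polynomial whose Julia set is connected.

We do not prove that $\mathcal N_M$ can be taken to be empty, and our description of it is not combinatorial. Since $\theta_{2M+1}$ maps $\Sigma_M$ onto $\R/\Z$, part (2) of Theorem~\ref{thm:A} without exceptions would include the landing of every ray of $\mathcal M_{2M+1}$. To our knowledge that is open.

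The proof of Theorem~\ref{thm:A} rests on a substitute for the missing Riemann map. We treat $\eps=1/d$ as a complex variable, and put
\[
L_\eps(z)=\frac{\Log(1+\eps z)}{\eps},\qquad L_0(z)=z,\qquad f_{\eps,\kappa}(z)=\exp(\kappa+L_\eps(z)),
\]
where $\Log$ is the principal branch. With $\lambda=e^\kappa$ we have $f_{0,\kappa}=p_\lambda$, and $f_{1/d,\kappa}$ extends to $p_{d,\lambda}$. The singular orbit and its logarithms are
\[
z_1=0,\qquad \zeta_k=\kappa+L_\eps(z_k),\qquad z_{k+1}=e^{\zeta_k}.
\]
The functions $\zeta_1=\kappa,\zeta_2,\dots,\zeta_n$ are holomorphic on the open set $\mathcal D_n$ of pairs $(\eps,\kappa)\in\C^2$ for which $|\eps z_k|<1$ for all $k\leq n$. A prime on an orbit point denotes $\partial/\partial\kappa$. We first show that a point of the orbit which lies far enough to the right controls the motion of all earlier points.

\begin{lemma}\label{lem:derivative}
There are absolute constants $A,C_0,H_*\geq40$ with the following property. Let $n\geq2$, $H\geq\max(n,H_*)$ and $(\eps,\kappa)\in\mathcal D_n$. Suppose that
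\[
|\eps|\leq H^{-40},\qquad |\zeta_k|\leq H\ \text{ for } k\leq n,\qquad \Re\zeta_n\geq A\log H.
\]
Then $\zeta_n'\neq0$, and $|\zeta_k'|\leq C_0\,n\log H\cdot|\zeta_n'|/\Re\zeta_n$ for all $k<n$.
\end{lemma}

The underlying principle is that push-forward does not increase the norm of a quadratic differential. It comes from Thurston theory \cite{DH,HSS}, and its use for transversality is due to Epstein, Levin and Tsujii (see \cite{Tsu,LSvS}). What we need is a form of it whose constants grow only polynomially with the length of the orbit. Integrating this estimate produces a tree of univalent charts in parameter space. Fix $M$, let $n_0$ be a sufficiently large integer depending on $M$, and set
\begin{gather*}
H_n=(n+n_0)^3,\qquad X_n=2A\log H_n,\qquad r_n=H_n^{-160A},\qquad B_{n,j}=\D(X_n+2\pi ij,\tfrac14),\\
\Omega_n=\{\zeta: A\log H_n<\Re\zeta<H_n^{3A},\ |\Im\zeta|<\Re\zeta\},\qquad K_n=\{\zeta:\D(\zeta,1)\subset\Omega_n\}.
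\end{gather*}
Here $\D(a,r)$ is the open disk with center $a$ and radius $r$, and $\D_r=\D(0,r)$. A \textit{word} is a finite string of elements of $\{-M,\dots,M\}$.

\begin{lemma}\label{lem:charts}
For every $n\geq1$ and every word $w$ of length $n-1$, there is a holomorphic map $\phi_w:\D_{r_n}\times\Omega_n\to\C$ with the following properties.
\begin{enumerate}
\item If $\kappa=\phi_w(\eps,\zeta)$, then $(\eps,\kappa)\in\mathcal D_n$, $\zeta_n=\zeta$, and $|\zeta_k|\leq H_n$ for $k<n$.
\item If $|\eps|<r_{n+1}$ and $|j|\leq M$, then $\phi_w(\eps,B_{n,j})\subset\phi_{wj}(\eps,K_{n+1})$.
\item For fixed $\eps$ and $n$, the sets $\phi_w(\eps,\Omega_n)$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

Exponential parameter rays run through these charts, and so do the rays of degree $d$ down to a depth that is a fixed power of $d$. Let $I=\{0\}\cup\{1/d:d\geq2\}$. For $\eps\in I$ put $F_\eps(t)=L_\eps(e^t-1)$, and define $t_n=t_n(\eps)$ by $F_\eps^{\circ(n-1)}(t_n)=X_n$.

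\begin{lemma}\label{lem:follow}
Let $\s\in\Sigma_M$ and let $\eps\in I$ with $\eps<r_1$. There is a continuous logarithm $\kappa_\eps(t)$ of $\Gamma_{\eps,\s}(t)$ such that
\[
\kappa_\eps([t_{n+1},t_n])\subset\phi_{s_1\ldots s_n}(\eps,K_{n+1})\qquad\text{whenever } n\geq 1 \text{ and }\eps<r_{n+1}.
\]
\end{lemma}

Finally we run a length--area argument, in the manner of Beurling. Let $\Phi_d$ be the Riemann map of the complement of $\mathcal M_d$. For a word $w$ of length $n\geq1$, put
\begin{align*}
\delta(w)&=\sup_{|\eps|\leq r_{n+1}/2}\diam\phi_w(\eps,K_{n+1}),\\
\delta_d(w)&=\sup_{\s}\ \diam\big\{\Phi_d^{-1}(e^{x+2\pi i\theta_d(\s)}):d^{-n-1}\leq x\leq d^{-n}\big\},
\end{align*}
where $\s$ ranges over the addresses in $\Sigma_M$ that begin with $w$.

\begin{lemma}\label{lem:area}
For all $n\geq1$ and $d\geq2M+1$, summing over words of length $n$,
\[
\sum_w\delta(w)^2\leq36H_{n+1}^{6A+2}\qquad\text{and}\qquad\sum_w\delta_d(w)^2\leq15d^2.
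\]
\end{lemma}

There are exponentially many words of length $n$, so these bounds force all but a few pieces of rays to be very short. Theorem~\ref{thm:A} will follow from this.

\subsection{Organization of the paper}
Section~\ref{sec:background} collects what we need about rays and quadratic differentials. Lemmas~\ref{lem:derivative}--\ref{lem:area} are proved in Sections~\ref{sec:derivative}--\ref{sec:area}, in that order. Section~\ref{sec:A} contains the proof of Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:B}, which depends only on Section~\ref{sec:background}.

\section{Background}\label{sec:background}
\subsection{Dynamic and parameter rays}\label{sec:rays}
Let $\eps\in I$, and let $\sigma$ be the shift on $\Sigma_M$. The function $E_\eps(u)=(e^{\eps u}-1)/\eps$, with $E_0(u)=u$, inverts $L_\eps$ and satisfies $f_{\eps,\kappa}(E_\eps(u))=e^{\kappa+u}$. The map $F_\eps$ is a convex increasing homeomorphism of $[0,\infty)$, with $F_\eps(t)>t$ for $t>0$ and
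\begin{equation}\label{eq:F}
2t-2\log2\leq F_\eps(t)\leq e^t-1.
\end{equation}
In particular $F_\eps(X_n)>X_{n+1}$, and $t_n(\eps)$ decreases to $0$.

For $\eps=0$, we let $g_\s=g_\s^{0,\kappa}$ be the dynamic ray of $\exp(z+\kappa)$ at address $\s$, as constructed in \cite{SZ}. For fixed $\kappa$ it satisfies, uniformly in $\s\in\Sigma_M$,
\begin{equation}\label{eq:SZ}
g_\s(t)=t-\kappa+2\pi is_1+O(e^{-t})\qquad\text{as }t\to\infty.
\end{equation}

For $\eps=1/d$ we have $d(t-\log d)\leq F_\eps(t)\leq dt$. Hence $G_d(t)=\lim_{k}d^{-k-1}F_\eps^{\circ k}(t)$ exists, is convex, is positive for large $t$, and satisfies
\begin{equation}\label{eq:G}
G_d(F_\eps(t))=d\,G_d(t),\qquad G_d(t)\leq t/d.
\end{equation}
It is therefore an increasing homeomorphism of $(0,\infty)$. Put $c=\exp\frac{\kappa-\log d}{d-1}$. The coordinate $y=c(1+z/d)$ conjugates $f_{\eps,\kappa}$ to $y^d+c$. We let $g_\s(t)=g^{\eps,\kappa}_\s(t)$ be the point of the $z$-plane that corresponds to the point of potential $G_d(t)$ on the dynamic ray of $y^d+c$ at angle $\theta_d(\s)$. As usual, a ray is continued from $\infty$ until it meets the critical point or one of its iterated preimages.

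In both cases the rays have the following properties.
\begin{itemize}
\item[(R1)] $g_\s$ is a curve defined on an interval $(t_*,\infty)$, and $f_{\eps,\kappa}(g_\s(t))=g_{\sigma\s}(F_\eps(t))$. For $t>0$, the point $g_\s(t)$ is defined if and only if $g_{\sigma\s}$ is defined and omits $0$ on $[F_\eps(t),\infty)$. If $0$ does not escape, then $t_*=0$.
\item[(R2)] There is a continuous function $\kappa(t)$ on $(0,\infty)$ with $g_\s^{\eps,\kappa(t)}(t)=0$. For $\eps=0$, the number $\kappa(t)$ is the only solution of $g_\s^{\eps,\kappa}(t)=0$. For $\eps=1/d$, the solutions are $\kappa(t)+2\pi i(d-1)\Z$.
\end{itemize}
For $\eps=0$, these statements and \eqref{eq:SZ} are in \cite[Theorems 2.6 and 3.7]{FS}. For $\eps=1/d$, they express the fact that $\Phi_d(c)$, the B\"ottcher coordinate of the critical value, is a conformal isomorphism $\C\setminus\mathcal M_d\to\C\setminus\overline\D_1$ with $\Phi_d(c)\sim c$ at $\infty$ (see \cite{EMS}). We parametrize the parameter rays by $\Gamma_{\eps,\s}(t)=e^{\kappa(t)}$.

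\subsection{Dependence of rays on the degree}
The next statements are versions of standard facts (compare \cite{BDH,SZ}). We include proofs because we need estimates that are uniform in $d$.

\begin{proposition}\label{prop:tail}
Let $H\geq2\pi M+1$. Suppose that $\s\in\Sigma_M$, $|\kappa|\leq H$, $\eps\in I$, $\eps H\leq\frac1{100}$ and $t\geq\log(100H)$. Then $g_\s^{\eps,\kappa}(t)$ is defined, and
\[
\big|\kappa+L_\eps(g_\s^{\eps,\kappa}(t))-t-2\pi is_1\big|\leq\tfrac18.
\]
In this range $g_\s^{\eps,\kappa}(t)$ is continuous in $(\eps,\kappa,\s,t)$ and holomorphic in $\kappa$.
\end{proposition}
\begin{proof}
Let $\Delta_k$ be the disk of radius $\frac14$ about $F_\eps^{\circ(k-1)}(t)+2\pi is_k$. For $\eta\in\Delta_2$ write $\eta-\kappa=F_\eps(t)+h$. Then $|h|\leq2H$, $|E_\eps(h)|\leq3H$, and
\[
E_\eps(\eta-\kappa)=e^t-1+\big(1+\eps(e^t-1)\big)E_\eps(h).
\]
So $|e^{-t}E_\eps(\eta-\kappa)-1|\leq e^{-t}+3H(e^{-t}+\eps)\leq0.07$. The same computation applies at every index. Thus $\eta\mapsto\Log E_\eps(\eta-\kappa)+2\pi is_k$ maps $\Delta_{k+1}$ into the disk of radius $\frac18$ concentric with $\Delta_k$. By the Schwarz lemma there is a unique sequence $\eta_k\in\Delta_k$ with $e^{\eta_k}=E_\eps(\eta_{k+1}-\kappa)$. Moreover, $\eta_1$ is a uniform limit of functions with the stated regularity. Put $\tilde g_\s(t)=E_\eps(\eta_1-\kappa)$, so that $\kappa+L_\eps(\tilde g_\s(t))=\eta_1$. It remains to show that $\tilde g_\s=g_\s$.

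Fix $\eps$ and $\kappa$, and first let $t$ be large, independently of $\s$. If $\eps=0$, the claim follows from \eqref{eq:SZ} and the uniqueness of $(\eta_k)$. If $\eps=1/d$, put $\xi_k=\frac{\kappa-\log d}{d-1}+\frac{\eta_k-\kappa}{d}$. The points $y_k=e^{\xi_k}$ form the orbit of $\tilde g_\s(t)$ in the coordinate $y$, and
\[
\xi_{k+1}=d\xi_k-2\pi is_k+\Log(1+c/y_k^d).
\]
The logarithm of the B\"ottcher coordinate of $y_1$ is therefore
\[
\xi_1+\sum_{k\geq1}d^{-k}\Log(1+c/y_k^d)=\lim_{k\to\infty}d^{-k}\xi_{k+1}+2\pi i\theta_d(\s)=G_d(t)+2\pi i\theta_d(\s),
\]
as required.

Now suppose that $t\geq\log(100H)$ and that $\tilde g_{\sigma\s}=g_{\sigma\s}$ on $[F_\eps(t),\infty)$. This curve omits $0$, since its points have the form $e^{\eta_1}$. On $[t,\infty)$, the curves $g_\s$ and $\tilde g_\s$ are lifts of it that agree near $\infty$, so they coincide. Induction finishes the proof.
\end{proof}

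\begin{proposition}\label{prop:persist}
Suppose that $g_{\s}^{0,\kappa}(t)$ is defined. Then $g$ is defined, continuous, and holomorphic in $\kappa$ on a neighborhood of $(0,\kappa,\s,t)$ in $I\times\C\times\Sigma_M\times(0,\infty)$.
\end{proposition}
\begin{proof}
Fix a large $H>|\kappa|$. We induct on the least $j$ with $F_0^{\circ j}(t)>\log(100H)$. The case $j=0$ is Proposition~\ref{prop:tail}. In general $g_{\sigma\s}$ omits $0$ on $[F_0(t),\infty)$. This property persists under a small change of all four variables. For potentials up to $2H$ this follows from compactness and the inductive hypothesis, and beyond $2H$ from Proposition~\ref{prop:tail}. The ray is then given by $g_\s=E_\eps(\log (g_{\sigma\s}\circ F_\eps)-\kappa)$, with the logarithm continued from large potentials.
\end{proof}

\begin{corollary}\label{cor:open rays}
For every $\s\in\Sigma_M$, $\Gamma_{1/d,\s}\to\Gamma_{0,\s}$ locally uniformly on $(0,\infty)$.
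\end{corollary}
\begin{proof}
By (R2), the zero of $\kappa\mapsto g_\s^{0,\kappa}(t)$ is isolated. By Proposition~\ref{prop:persist} and Hurwitz's theorem, $\kappa\mapsto g_\s^{\eps,\kappa}(t')$ has a zero tending to it as $(\eps,t')\to(0,t)$. Now apply (R2) again.
\end{proof}

\subsection{Quadratic differentials}\label{sec:qd}
For a finite set $S\subset\C$, let $\mathcal Q(S)$ be the space of functions
\[
Q(z)=\sum_{a\in S}\frac{b_a}{z-a}\qquad\text{with}\qquad\sum b_a=\sum ab_a=0.
\]
The two conditions say that $Q=O(z^{-3})$ at $\infty$. Put $\|Q\|=\frac1\pi\int_\C|Q|$, where the integral is with respect to area. For $v:S\to\C$ put
\[
\langle Q,v\rangle=\sum b_av(a),\qquad\|v\|=\max\{|\langle Q,v\rangle|:Q\in\mathcal Q(S),\ \|Q\|\leq1\}.
\]
Then $\|v\|=0$ exactly when $v$ is the restriction of a complex affine function.

If $\mu$ is bounded with compact support, its Cauchy transform $\mathcal C\mu(z)=\frac1\pi\int\frac{\mu(w)}{z-w}$ is continuous and satisfies $\bar\partial\mathcal C\mu=\mu$ and $\langle Q,\mathcal C\mu\rangle=-\frac1\pi\int Q\mu$. Suppose that $V:\C\to\C$ is continuous, is affine near $\infty$, and has bounded distributional derivative $\bar\partial V$. Then $V-\mathcal C(\bar\partial V)$ is affine, so
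\begin{equation}\label{eq:pairing}
\langle Q,V\rangle=-\frac1\pi\int Q\,\bar\partial V.
\end{equation}
For $a,\lambda\in\C^*$, a direct estimate shows that
\begin{equation}\label{eq:Qa}
Q_a(z)=\frac{a-\lambda}{z(z-a)(z-\lambda)}\qquad\text{satisfies}\qquad\|Q_a\|\leq C\big(1+\big|\log|a/\lambda|\big|\big)
\end{equation}
with an absolute constant $C$. If $v(0)=v(\lambda)=0$, then $\langle Q_a,v\rangle=v(a)/a$.

Finally, for $Q\in\mathcal Q(S)$ and $z=\lambda e^u$, the partial fraction expansion of $\coth$ gives
\begin{equation}\label{eq:theta}
\Theta Q(u):=\sum_{j\in\Z}Q(u+2\pi ij)=\sum_{a\in S}\frac{b_a\lambda e^a}{z-\lambda e^a}.
\end{equation}
This rational function of $z$ vanishes at $0$ and at $\infty$. The \textit{push-forward} $Q_*(z)=z^{-2}\Theta Q(u)$ therefore belongs to $\mathcal Q(\{0\}\cup\lambda e^S)$, and
\[
\|Q_*\|=\frac1\pi\int_{0<\Im u<2\pi}|\Theta Q|\leq\|Q\|.
\]

\subsection{Bounded postsingular sets}
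The following result is used only for Theorem~\ref{thm:B}. Part (1) is \cite[Theorem 1.2]{RvS}. Part (2) is due to Benini and Lyubich \cite{BL}; see also \cite[Section 7]{Ben}.

\begin{theorem}\label{thm:BL}
Suppose that $P=\Post(p_\lambda)$ is a bounded subset of the Julia set.
\begin{enumerate}
\item There is $m\geq1$ such that $|(p_\lambda^{\circ m})'|\geq4$ on $P$.
\item There is a bounded address $\s$ such that $g_{\sigma^j\s}(t)\to p_\lambda^{\circ j}(0)$ as $t\to0$, uniformly in $j\geq0$.
\end{enumerate}
\end{theorem}

\section{Proof of Lemma~\ref{lem:derivative}}\label{sec:derivative}
In this section $C$ denotes positive absolute constants, which do not depend on $A$.

\subsection{Loss of mass under the exponential}
We show that the cancellation in \eqref{eq:theta} is at least as large as the whole mass of $Q$ outside a disk of polynomial size.

\begin{proposition}\label{prop:truncate}
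Let $H$ exceed a suitable absolute constant. If $S\subset\overline\D_H$ has at most $H$ points, then
\[
\|Q_*\|\leq\frac1\pi\int_{|u|<H^7}|Q|\qquad\text{for all }Q\in\mathcal Q(S).
\]
\end{proposition}
\begin{proof}
Assume $Q\neq0$, and let $T(u)=Q(u)\prod_{a\in S}(1-a/u)$. This is a polynomial in $1/u$ of degree at most $H$, divisible by $u^{-3}$. For $|u|\geq2H^2$ we have $\frac12|T|\leq|Q|\leq2|T|$. Put $r=H^4$, and scale $Q$ so that $\max_{|u|=r}|T|=|T(u_*)|=1$, where $|u_*|=r$. By the maximum principle,
\begin{equation}\label{eq:T}
|T(u)|\leq(r/|u|)^H\quad\text{for }|u|\leq r,\qquad|T(u)|\leq(r/|u|)^3\quad\text{for }|u|\geq r.
\end{equation}
The second bound gives $\int_{|u|\geq H^7}|Q|\leq4\pi H^5$.

Let $O=\{|\Re u|\geq H^3/20\}$. By \eqref{eq:T}, $|T|\leq4$ on $\D(u_*,H^3)$. The Schwarz lemma then gives $|T|\geq\frac12$ on $\D(u_*,H^3/10)$. The intersection of this disk with $O$ contains a disk of radius $H^3/40$. Hence $\int_O|Q|\geq\pi H^6/6400$.

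On the lines $|\Re u|=2H^2$, \eqref{eq:T} gives $|Q(u)|\leq2r^H|u|^{-3}$, and so $|\Theta Q|\leq r^H$. The function $\Theta Q$ has no poles beyond these lines. The Schwarz lemma in the coordinates $e^{\pm u}$ shows that
\[
|\Theta Q(u)|\leq H^{4H}e^{2H^2-|\Re u|}\qquad\text{for }|\Re u|\geq2H^2.
\]
For large $H$, the integral of $|\Theta Q|$ over $O\cap\{0<\Im u<2\pi\}$ is thus at most $1$. Altogether,
\[
\pi\|Q_*\|\leq1+\int_{\C\setminus O}|Q|\leq\int_{|u|<H^7}|Q|+1+4\pi H^5-\frac{\pi H^6}{6400}.
\]
For large $H$ the last three terms have a negative sum.
\end{proof}

\subsection{The derivative estimate}
\begin{proof}[Proof of Lemma~\ref{lem:derivative}]
Write $f=f_{\eps,\kappa}$, $\lambda=e^\kappa=z_2$ and $u_k=L_\eps(z_k)=\zeta_k-\kappa$. For $k\leq n$ we have $|u_k|\leq2H$, and hence $|z_k|=|E_\eps(u_k)|\leq3H$. On the other hand $|z_{n+1}|\geq H^{40}$. It follows that the points $z_1,\dots,z_{n+1}$ are distinct.

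\smallskip\noindent\textit{Step 1: the orbit does not come too close to $0$.}
We have $|\lambda|\geq\frac1{10}$, since otherwise $f$ maps the unit disk into itself. For $j<n$ we have $|f'|\leq H^2$ on $\D(z_j,1)$. Suppose that $|z_{k+1}|\leq H^{-2n}$ for some $1\leq k<n$. By induction, $|z_{k+1+j}-z_{1+j}|\leq H^{2j-2n}$ for $0\leq j\leq n-k$. Then $|z_{n+1}|\leq3H+1$, which is false. (A similar bound on returns is used in \cite{LPS}.) Therefore
\begin{equation}\label{eq:depth}
|\Re u_k|=\big|\log|z_{k+1}/\lambda|\big|\leq Cn\log H\qquad\text{for }k<n.
\end{equation}

\smallskip\noindent\textit{Step 2: the velocity of the orbit.}
On $S=\{z_1,\dots,z_{n+1}\}$ define $v(z_k)=z_k'-z_k$, and put $m=\|v\|$. Then $v(0)=v(\lambda)=0$, and for $k\leq n$,
\begin{equation}\label{eq:v}
v(z_{k+1})=z_{k+1}u_k',\qquad v(z_k)=(1+\eps z_k)u_k'-z_k.
\end{equation}
By \eqref{eq:Qa}, $|u_k'|\leq Cm(1+|\Re u_k|)$. Both $|u_2|$ and $|u_2'|$ lie between $|\lambda|/2$ and $2|\lambda|$, so the case $k=2$ gives $1\leq Cm$. Together with \eqref{eq:depth}, this yields
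\[
|\zeta_k'|\leq 1+|u_k'|\leq Cmn\log H\qquad\text{for }k<n.
\]
Since $m>0$, the lemma will follow once we show that
\begin{equation}\label{eq:goal}
m\leq2|\zeta_n'|/\Re\zeta_n.
\end{equation}

\smallskip\noindent\textit{Step 3: an extension of $v$ from the first $n$ points.}
Put $\rho=H^8$, so that $|\eps|\leq\rho^{-5}$. Let $Q=\sum b_k/(u-u_k)$ belong to $\mathcal Q(\{u_1,\dots,u_n\})$. Its push-forward lies in $\mathcal Q(S)$ and has residue $b_k/z_{k+1}$ at $z_{k+1}$. By \eqref{eq:v}, and Proposition~\ref{prop:truncate} with $2H$ in place of $H$,
\[
\Big|\sum b_ku_k'\Big|=|\langle Q_*,v\rangle|\leq\frac m\pi\int_{\D_\rho}|Q|.
\]
By the Hahn--Banach theorem there is a function $\mu$, vanishing outside $\D_\rho$, with $|\mu|\leq m$ and $\sum b_ku_k'=-\frac1\pi\int Q\mu$ for all such $Q$. Hence there are $\alpha,\beta\in\C$ with
\[
u_k'=\mathcal C\mu(u_k)+\alpha u_k+\beta\qquad\text{for }k\leq n.
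\]
We have $|\mathcal C\mu|\leq2m\rho$ everywhere, and $|\mathcal C\mu(u)|\leq2m\rho^2/|u|$ for $|u|\geq2\rho$. Since $u_1=u_1'=0$, the equations for $k=1,2$ give $|\alpha|\leq Cm\rho$. For $|z|\leq2\rho^2$, let
\[
W(z)=(1+\eps z)\,\mathcal C\mu(L_\eps(z))+\alpha\big((1+\eps z)L_\eps(z)-z\big).
\]
Since $dL_\eps/dz=1/(1+\eps z)$, we have $|\bar\partial W|=|\mu\circ L_\eps|\leq m$. On the annulus $\rho^2\leq|z|\leq2\rho^2$, the function $W$ is holomorphic and $|W|\leq Cm+C|\alpha\eps|\rho^4\leq Cm$. Choose a smooth function $\chi$ that equals $1$ on $\D_{\rho^2}$, vanishes outside $\D_{2\rho^2}$, and has $|\nabla\chi|\leq2\rho^{-2}$. Define
\[
Y(z)=\chi(z)W(z)+(\alpha-1)z+\beta(1+\eps z).
\]
On the annulus $|\bar\partial Y|\leq Cm\rho^{-2}$. So, if $H_*$ is large, $|\bar\partial Y|\leq m$ on all of $\C$. The function $Y$ is affine outside $\D_{2\rho^2}$, and by \eqref{eq:v} it agrees with $v$ at $z_1,\dots,z_n$.

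\smallskip\noindent\textit{Step 4: the last point.}
Let $a=z_{n+1}$, so that $|a|\geq4\rho^2$. Since $Y(0)=Y(\lambda)=0$, formula \eqref{eq:pairing} gives
\[
\Big|\frac{Y(a)}a\Big|=|\langle Q_a,Y\rangle|\leq Cm\int_{\D_{2\rho^2}}\frac1{|z||z-\lambda|}\leq Cm\log H.
\]
Put $\gamma=u_n'-Y(a)/a$. Using $1\leq Cm$, we get $|\gamma|\leq|\zeta_n'|+C_1m\log H$ with an absolute constant $C_1$.

Let $\tau(z)$ equal $0$ for $|z|\leq2\rho^2$, equal $1$ for $|z|\geq|a|$, and be affine in $\log|z|$ in between. The function $V(z)=Y(z)+\gamma z\tau(z)$ agrees with $v$ on all of $S$. We have $\log(|a|/2\rho^2)\geq\frac12\Re\zeta_n$, because $A\geq40$. Hence
\[
|\bar\partial V|\leq m\quad\text{on }\D_{2\rho^2},\qquad|\bar\partial V|\leq|\gamma|/\Re\zeta_n\quad\text{elsewhere}.
\]
Choose $Q\in\mathcal Q(S)$ with $\|Q\|=1$ and $|\langle Q,v\rangle|=m$. This $Q$ is nonzero almost everywhere. If $|\gamma|/\Re\zeta_n$ were less than $m$, then \eqref{eq:pairing} would give $|\langle Q,v\rangle|<m$. Therefore
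\[
m\Re\zeta_n\leq|\gamma|\leq|\zeta_n'|+C_1m\log H.
\]
With $A=\max(40,2C_1)$, this implies \eqref{eq:goal}.
\end{proof}

\section{Proof of Lemma~\ref{lem:charts}}\label{sec:charts}
All numerical inequalities in this section and the next hold for every $n\geq1$ once $n_0$ is large in terms of $M$. In particular, we assume that the compact convex set $K_n$ contains all points within distance $1$ of the segments $[X_n,H_n^{2A}]+2\pi ij$ with $|j|\leq M$.

We argue by induction, starting with $\phi_\emptyset(\eps,\zeta)=\zeta$. Suppose that the maps $\phi_w$ have been constructed for words of length $n-1$, and satisfy (1) and (3). Fix $\eps\in\D_{r_{n+1}}$ and drop it from the notation.

\subsection{Construction of $\phi_{wj}$}
Let $\mathcal V$ be the open set of $\kappa$ for which $(\eps,\kappa)\in\mathcal D_{n+1}$, $\zeta_{n+1}\in\Omega_{n+1}$, and $|\zeta_k|<H_{n+1}$ for $k\leq n$. At every point of $\mathcal V$, Lemma~\ref{lem:derivative} applies with $n+1$ in place of $n$ and with
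\[
H=\max(H_{n+1},|\zeta_{n+1}|)\leq H_{n+1}^{4A}.
\]
Indeed $|\eps|\leq H^{-40}$, and if $H=|\zeta_{n+1}|$ then $\Re\zeta_{n+1}\geq H/\sqrt2\geq A\log H$. So $\zeta_{n+1}:\mathcal V\to\Omega_{n+1}$ is locally univalent, and on $\mathcal V$,
\begin{equation}\label{eq:ode}
|d\zeta_k|\leq4AC_0(n+1)\log H_{n+1}\,\frac{|d\zeta_{n+1}|}{\Re\zeta_{n+1}}\qquad\text{for }k\leq n.
\end{equation}

Let $B'=\D(e^{X_n},e^{X_n}/3)$, which is contained in $K_{n+1}$. If $\zeta\in B_{n,j}$ and $\kappa=\phi_w(\zeta)$, then $|\zeta_k|\leq H_n$ for all $k\leq n$, and
\[
|\zeta_{n+1}-e^{X_n}|\leq|\kappa|+|L_\eps(e^\zeta)-e^\zeta|+|e^\zeta-e^{X_n}|\leq H_n+1+0.3e^{X_n}.
\]
Thus $\kappa\in\mathcal V$ and $\zeta_{n+1}\in B'$.

Put $\kappa_0=\phi_w(X_n+2\pi ij)$. We claim that every straight segment in $\Omega_{n+1}$ starting at $\zeta_{n+1}(\kappa_0)$ lifts to a path in $\mathcal V$ starting at $\kappa_0$. Along any segment in $\Omega_{n+1}$,
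\[
\int\frac{|d\zeta|}{\Re\zeta}\leq\sqrt2\int\frac{|d\zeta|}{|\zeta|}\leq12A\log H_{n+1}.
\]
By \eqref{eq:ode}, on any partial lift and for all $k\leq n$,
\[
|\zeta_k|\leq H_n+48A^2C_0(n+1)\log^2H_{n+1}\leq H_{n+1}-1.
\]
The last inequality holds because $H_{n+1}-H_n>3(n+n_0)^2$. It follows that $\kappa=\zeta_1$ stays bounded, and that $|\eps z_k|=|\eps E_\eps(\zeta_k-\kappa)|\leq\frac12$ for $k\leq n+1$. So the partial lift stays in a compact subset of $\mathcal V$, which proves the claim.

Since $\Omega_{n+1}$ is convex, these lifts define a holomorphic inverse branch $\phi_{wj}:\Omega_{n+1}\to\mathcal V$ of $\zeta_{n+1}$. The lifts depend continuously on $\eps$, so the implicit function theorem shows that $\phi_{wj}$ is holomorphic in $(\eps,\zeta)$. Property (1) holds by construction.

The identity $\phi_{wj}\circ\zeta_{n+1}\circ\phi_w=\phi_w$ holds near the center of $B_{n,j}$, and hence on all of $B_{n,j}$. Since $\zeta_{n+1}\circ\phi_w(B_{n,j})\subset B'\subset K_{n+1}$, this proves (2).

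\subsection{Disjointness}
Suppose that the images of $\phi_{wj}$ and $\phi_{w'j'}$ meet. Both maps are inverse branches of $\zeta_{n+1}$ on a connected set, so they are the same map $\phi$. For $\zeta\in B'$ and $\kappa=\phi(\zeta)$,
\[
e^{\zeta_n}=E_\eps(\zeta-\kappa)\in\D(e^{X_n},e^{X_n}/2).
\]
The connected set $\zeta_n\circ\phi(B')$ therefore lies in one of the disjoint disks $\D(X_n+2\pi il,1)$, $l\in\Z$. It contains both $X_n+2\pi ij$ and $X_n+2\pi ij'$, so $j=j'=l$, and it is contained in $\Omega_n$. By the identity theorem,
\[
\phi_w\circ\zeta_n\circ\phi=\phi=\phi_{w'}\circ\zeta_n\circ\phi\qquad\text{on }B'.
\]
The inductive hypothesis now gives $w=w'$. This proves (3), and with it Lemma~\ref{lem:charts}.\qed

\section{Proof of Lemma~\ref{lem:follow}}\label{sec:follow}
By Proposition~\ref{prop:tail} with $H=H_1$, the map $\kappa\mapsto\kappa+L_\eps(g_\s^{\eps,\kappa}(X_1))$ sends the closed disk of radius $\frac18$ about $X_1+2\pi is_1$ continuously into itself. At a fixed point we have $g_\s^{\eps,\kappa}(X_1)=0$. Let $\kappa_\eps(t)$ be the solution curve of (R2) that passes through this point at $t=t_1=X_1$. Then
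\begin{equation}\label{eq:entry}
\kappa_\eps(t_n)\in\phi_{s_1\ldots s_{n-1}}(\eps,B_{n,s_n})
\end{equation}
holds for $n=1$.

Suppose that \eqref{eq:entry} holds for some $n$ with $\eps<r_{n+1}$. Write $\phi=\phi_{s_1\ldots s_n}(\eps,\cdot)$, and let
\[
Z=\{t\in[t_{n+1},t_n]:\kappa_\eps(t)\in\phi(\Omega_{n+1})\}.
\]
This set is relatively open, and it contains $t_n$ by Lemma~\ref{lem:charts}(2). Let $t\in Z$ and $\kappa=\kappa_\eps(t)$. Then $|\kappa|\leq H_{n+1}$ and $z_{n+1}=g_{\sigma^n\s}(F_\eps^{\circ n}(t))$. By \eqref{eq:F}, $X_{n+1}\leq F_\eps^{\circ n}(t)\leq H_n^{2A}$. Proposition~\ref{prop:tail} with $H=H_{n+1}$ gives
\begin{equation}\label{eq:track}
|\zeta_{n+1}-F_\eps^{\circ n}(t)-2\pi is_{n+1}|\leq\tfrac18.
\end{equation}
So $\kappa_\eps(t)$ lies in the compact set $\phi(K_{n+1})$ for all $t\in Z$. Hence $Z$ is closed, and is the whole interval. This is the required inclusion. Taking $t=t_{n+1}$ in \eqref{eq:track} gives \eqref{eq:entry} for $n+1$.\qed

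\section{Proof of Lemma~\ref{lem:area}}\label{sec:area}
Write $r,H,\Omega,K$ for $r_{n+1},H_{n+1},\Omega_{n+1},K_{n+1}$. For each $\eps\in\D_r$, the maps $\phi_w(\eps,\cdot)$ are univalent. By Lemma~\ref{lem:charts} their images are disjoint subsets of $\overline\D_H$. For $|\eps|\leq r/2$ and $\zeta\in K$, the mean value inequality on the bidisk $\D(\eps,r/2)\times\D(\zeta,1)$ gives
\[
|\partial_\zeta\phi_w(\eps,\zeta)|^2\leq\frac4{\pi^2r^2}\int_{\eps'\in\D_r}\area\phi_w(\eps',\Omega).
\]
The right-hand sides sum to at most $4H^2$. Since $K$ is convex and has diameter at most $3H^{3A}$, the first inequality follows.

For the second, let $\psi(\xi)=\Phi_d^{-1}(e^\xi)$ for $\Re\xi>0$. Given $w=s_1\ldots s_n$, put $\theta_w=\sum_{k\leq n}s_kd^{-k}$ and
\[
U_w=\{\xi:0<\Re\xi<2d^{-n},\ |\Im\xi-2\pi\theta_w|<2\pi d^{-n}\}.
\]
As $d\geq2M+1$, the integers $d^n\theta_w$ are distinct modulo $d^n$. So $\psi$ is univalent on each $U_w$, and no point lies in more than two of the sets $\psi(U_w)$. These sets are enclosed by the curve $|\Phi_d|=e$, which bounds an area of at most $\pi e^2$ by the area theorem.

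If $\s$ begins with $w$, then $|\theta_d(\s)-\theta_w|\leq d^{-n}/2$. For $d^{-n-1}\leq x\leq d^{-n}$, the disk of radius $d^{-n-1}$ about $x+2\pi i\theta_d(\s)$ is therefore contained in $U_w$. At its center, $|d\psi/d\xi|^2\leq d^{2n+2}\area\psi(U_w)/\pi$. Thus $\delta_d(w)^2\leq d^2\area\psi(U_w)/\pi$, and the sum over $w$ is at most $2e^2d^2\leq15d^2$.\qed

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}
Call a word $w$ of length $n$ \textit{bad} if $\delta(w)>e^{-\sqrt n}$, or if $\delta_d(w)>e^{-\sqrt n}$ for some $d$ with $2M+1\leq d\leq4/r_{n+2}$. Let $\mathcal N_M$ be the set of addresses with infinitely many bad prefixes.

\begin{proposition}
$\mathcal N_M$ has Hausdorff dimension zero.
\end{proposition}
\begin{proof}
Both $H_n$ and $1/r_n$ grow polynomially. By Lemma~\ref{lem:area}, there are at most $Cn^Ce^{2\sqrt n}$ bad words of length $n$, where $C$ depends only on $M$. For every $n_1$, the cylinders of the bad words of length at least $n_1$ cover $\mathcal N_M$. The series $\sum_nn^Ce^{2\sqrt n}2^{-\alpha n}$ converges for every $\alpha>0$, and the statement follows.
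\end{proof}

Fix $\s\in\Sigma_M\setminus\mathcal N_M$, and choose $n_1$ so that no prefix of $\s$ of length at least $n_1$ is bad. Implied constants may now depend on $\s$. Define holomorphic functions
\[
h_n(\eps)=\phi_{s_1\ldots s_{n-1}}(\eps,X_n+2\pi is_n),\qquad|\eps|<r_n.
\]
Let $n\geq n_1$ and $|\eps|\leq r_{n+1}/2$. By Lemma~\ref{lem:charts}(2), both $h_n(\eps)$ and $h_{n+1}(\eps)$ lie in $\phi_{s_1\ldots s_n}(\eps,K_{n+1})$. Hence
\begin{equation}\label{eq:increment}
|h_{n+1}(\eps)-h_n(\eps)|\leq e^{-\sqrt n}.
\end{equation}
If in addition $\eps\in I$, then Lemma~\ref{lem:follow} gives
\begin{equation}\label{eq:ray piece}
|\kappa_\eps(t)-h_{n+1}(\eps)|\leq e^{-\sqrt n}\qquad\text{for }t\in[t_{n+1},t_n].
\end{equation}
For large $d$, let $N=N(d)$ be the largest integer with $1/d\leq r_N/4$. Then $N$ is comparable to $d^{1/(480A)}$.

\begin{proposition}\label{prop:expansion}
There are $b_0,b_1,\ldots\in\C$, with $b_0=\lim h_n(0)$, such that for every $J\geq1$,
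\[
h_{N(d)}(1/d)=\sum_{j<J}b_jd^{-j}+O(d^{-J}).
\]
\end{proposition}
\begin{proof}
Let $\Delta_n=h_{n+1}-h_n$ for $n\geq n_1$. By \eqref{eq:increment} and Cauchy's estimates, the $j$th Taylor coefficient of $\Delta_n$ at $0$ has modulus at most $e^{-\sqrt n}(2/r_{n+1})^j$. This is summable in $n$, so $b_j=\lim_nh_n^{(j)}(0)/j!$ exists. Let $T$ be the operator that takes the Taylor polynomial of degree $J-1$ at $0$. At $\eps=1/d$,
\[
h_N-\sum_{j<J}b_j\eps^j=(h_{n_1}-Th_{n_1})+\sum_{n_1\leq n<N}(\Delta_n-T\Delta_n)-\sum_{n\geq N}T\Delta_n.
\]
The first term is $O(\eps^J)$. For $n<N$ we have $\eps\leq r_{n+1}/4$, so $|\Delta_n-T\Delta_n|\leq2e^{-\sqrt n}(2\eps/r_{n+1})^J$. For $n\geq N$ we have $\eps>r_{n+1}/4$, so $|T\Delta_n|\leq Je^{-\sqrt n}(4\eps/r_{n+1})^J$. Since $\sum e^{-\sqrt n}r_{n+1}^{-J}$ converges, the total is $O(\eps^J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
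By \eqref{eq:ray piece} with $\eps=0$, $\kappa_0(t)\to b_0$ as $t\to0$. This proves (1), with $\lambda=e^{b_0}$.

For each fixed $d\geq2M+1$, we have $\delta_d(s_1\ldots s_n)\leq e^{-\sqrt n}$ for all large $n$. So $R_d(\theta_d(\s))$ lands at a point $c_d$.

Now let $d$ be large and $\eps=1/d$. By \eqref{eq:ray piece}, $\kappa_\eps(t_N)$ differs from $h_N(\eps)$ by at most $e^{-\sqrt{N-1}}$, which is $O(d^{-J})$ for every $J$. Exponentiating Proposition~\ref{prop:expansion}, we find numbers $a_j$ such that for every $J$,
\begin{equation}\label{eq:at tN}
\Gamma_{\eps,\s}(t_N)=\lambda+\sum_{1\leq j<J}a_jd^{-j}+O(d^{-J}).
\end{equation}
It remains to control the ray beyond $t_N$. Let $c(t)$ be the point of $R_d(\theta_d(\s))$ at potential $G_d(t)$, so that $\Gamma_{\eps,\s}(t)=d\,c(t)^{d-1}$. By \eqref{eq:G},
\[
G_d(t_N)=d^{1-N}G_d(X_N)\leq d^{-N}X_N\leq d^{1-N}.
\]
For $n\geq N-1$ we have $d<4/r_{n+2}$, by the maximality of $N$. Hence for all $t\leq t_N$,
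\[
|c(t)-c(t_N)|\leq\sum_{n\geq N-1}\delta_d(s_1\ldots s_n)\leq\sum_{n\geq N-1}e^{-\sqrt n}.
\]
The last sum is $O(d^{-J})$ for every $J$. By \eqref{eq:at tN}, $|c(t_N)|\leq1$ for large $d$. On the disk $|c|\leq1+1/d$, the derivative of $c\mapsto dc^{d-1}$ is at most $ed^2$ in modulus. It follows that
\begin{equation}\label{eq:beyond}
\sup_{0<t\leq t_N}|\Gamma_{\eps,\s}(t)-\Gamma_{\eps,\s}(t_N)|=O(d^{-J})\qquad\text{for every }J.
\end{equation}
Together with \eqref{eq:at tN}, this proves (3). In particular $\lambda_d\to\lambda$, which gives (2).

For (4), fix $n\geq n_1$. By \eqref{eq:increment} and \eqref{eq:ray piece},
\[
|\kappa_\eps(t)-h_N(\eps)|\leq\sum_{k\geq n}e^{-\sqrt k}\qquad\text{for }t\in[t_N,t_n].
\]
As $d\to\infty$ we have $h_N(\eps)\to b_0$ and $t_n(\eps)\to t_n(0)>0$. Taking $n$ large and using \eqref{eq:beyond}, we see that $\Gamma_{1/d,\s}(t)\to\lambda$ as $(1/d,t)\to(0,0)$. Combined with (1) and Corollary~\ref{cor:open rays}, this gives (4).
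\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}
Let $f=p_\lambda=f_{0,\kappa_*}$ and $P=\Post(f)$. In this section $z_k=f^{\circ(k-1)}(0)$ is the unperturbed orbit, so $D_1=1$ and $D_k=z_2\cdots z_k$. By Theorem~\ref{thm:BL}(1), $|D_k|$ grows exponentially.

We recall the usual construction of the holomorphic motion of a hyperbolic set. Let $W$ be a small bidisk about $(0,\kappa_*)$ in $\C^2$. For $(\eps,\kappa)\in W$ and $x\in P$, the map $f_{\eps,\kappa}$ is injective and omits $0$ on $\D(x,1)$. Let $\psi_{x,j}$ be the composition of the $j$ local inverses of $f_{\eps,\kappa}$ along the $f$-orbit of $x$. Take $m$ as in Theorem~\ref{thm:BL}. If $\delta$ and then $W$ are small enough, $\psi_{x,m}$ maps $\D(f^{\circ m}(x),\delta)$ into $\D(x,\delta)$ and contracts distances by the factor $\frac12$, and every $\psi_{x,j}$ maps $\D(f^{\circ j}(x),\delta)$ into $\D(x,1)$. These images shrink to a point $h^{\eps,\kappa}(x)$ as $j\to\infty$, uniformly in $x$ and $(\eps,\kappa)$. The map $h^{\eps,\kappa}$ is continuous, depends holomorphically on $(\eps,\kappa)$, and satisfies $h^{\eps,\kappa}\circ f=f_{\eps,\kappa}\circ h^{\eps,\kappa}$. It is injective because $f|P$ is expansive.

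The following transversality statement is of a well-known type; compare \cite{MS,UZ,LSvS}. We give the short proof.

\begin{proposition}\label{prop:transversal}
$\sum_{k\geq1}1/D_k\neq0$.
\end{proposition}
\begin{proof}
Suppose that the sum vanishes. Then so does $\sum_{k\geq1}z_k/D_k=\sum_{k\geq2}1/D_{k-1}$. Hence
\[
Q(u):=\sum_{k\geq1}\frac1{D_k(u-z_k)}=\sum_{k\geq1}\frac1{D_k}\Big(\frac1{u-z_k}-\frac{1-z_k/\lambda}{u}-\frac{z_k/\lambda}{u-\lambda}\Big).
\]
The second series converges in $L^1(\C)$, so \eqref{eq:theta} applies to $Q$ term by term. Using
\[
\frac a{z^2(z-a)}=\frac1{a(z-a)}-\frac1{az}-\frac1{z^2},
\]
we find $Q_*=Q$. In particular $\|Q_*\|=\|Q\|$. So for almost every $u$, the nonzero terms $Q(u+2\pi ij)$ all have the same argument.

If $Q$ did not vanish identically near $\infty$, the meromorphic function $Q(u+2\pi i)/Q(u)$ would be real there, and hence equal to its limit $1$. This is incompatible with $Q(u)\to0$. So $Q=0$ on some set $\{|u|>R\}$. The absence of cancellation also gives $|Q(u)|\leq|f(u)|^2|Q(f(u))|$ almost everywhere. Thus $Q=0$ almost everywhere on all iterated preimages of $\{|u|>R\}$. These open sets accumulate at $0$, which is in the Julia set. But $P$ is bounded, so $0$ is an isolated point of $P$, and $Q$ has a simple pole there. This is a contradiction.
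\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $x_k(\eps,\kappa)=h^{\eps,\kappa}(z_k)$. Differentiating $x_{k+1}=\exp(\kappa+L_\eps(x_k))$ at $(0,\kappa_*)$ gives
\[
dx_{k+1}=z_{k+1}\big(dx_k+d\kappa-\tfrac12z_k^2\,d\eps\big).
\]
The differentials $dx_k$ are bounded, by Cauchy's estimates. Dividing by $D_{k+1}$ and summing,
\[
dx_1=-\sum_{k\geq1}\frac{d\kappa-\frac12z_k^2\,d\eps}{D_k}.
\]
By Proposition~\ref{prop:transversal}, the equation $x_1=0$ defines a holomorphic function $\kappa=\hat\kappa(\eps)$ with $\hat\kappa(0)=\kappa_*$. Put $\Lambda=\exp\hat\kappa$. Formula \eqref{eq:a1} follows. For $\eps=1/d$ and $\kappa=\hat\kappa(\eps)$, the map $h^{\eps,\kappa}$ fixes $0$. It therefore carries $P$ onto $\Post(p_{d,\lambda_d})$, which proves (1).

Let $\s\in\Sigma_M$ be as in Theorem~\ref{thm:BL}(2). In the psf case, any preperiodic address whose ray lands at $0$ has that property, because it has finitely many shifts. Choose $\tau>0$ such that $g^{0,\kappa_*}_{\sigma^k\s}(t)\in\D(z_{k+1},\delta/2)$ for all $k\geq0$ and $t\leq F_0(\tau)$. We apply Proposition~\ref{prop:persist} on the compact set $\Sigma_M\times[\tau,F_0(\tau)]$ and shrink $W$. Then for all $(\eps,\kappa)\in W$ with $\eps\in I$, and all $k$, the ray $g_{\sigma^k\s}=g^{\eps,\kappa}_{\sigma^k\s}$ is defined on $[\tau,\infty)$ and maps $[\tau,F_\eps(\tau)]$ into $\D(z_{k+1},\delta)$.

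We claim that for all $j,k\geq0$,
\[
g_{\sigma^k\s}(t)=\psi_{z_{k+1},j}\big(g_{\sigma^{k+j}\s}(F_\eps^{\circ j}(t))\big)\qquad\text{when }F_\eps^{\circ j}(t)\in[\tau,F_\eps(\tau)].
\]
This is trivial for $j=0$. Suppose that it holds for $j-1$. Then the right-hand side is a lift of $g_{\sigma^{k+1}\s}\circ F_\eps$ to the disk $\D(z_{k+1},1)$, on which $f_{\eps,\kappa}$ omits $0$. By (R1), the left-hand side is defined, and it is a lift of the same curve. At the upper endpoint of the interval both lifts lie in $\D(z_{k+1},1)$, where $f_{\eps,\kappa}$ is injective. So they coincide, which proves the claim.

Taking $k=0$, we get $g_\s^{\eps,\kappa}(t)\to x_1(\eps,\kappa)$ as $t\to0$, uniformly in $\kappa$. For small $\eps$, the limit function has a simple zero at $\hat\kappa(\eps)$. By Hurwitz's theorem, the equation $g_\s^{\eps,\kappa}(t)=0$ has a solution that tends to $\hat\kappa(\eps)$ as $t\to0$. By (R2), this proves (2).
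\end{proof}

\begin{example}\label{ex:psf}
Let $p_\lambda$ be psf. By \cite{LSV}, there is an address $\s$ with $s_1=0$, preperiod $\ell\geq1$ and period $k\geq1$, whose dynamic ray lands at $0$. Then
\[
\theta_d(\s)=\frac{q(d)}{d^\ell(d^k-1)},\qquad q(x)=(x^k-1)\sum_{n=2}^\ell s_nx^{\ell-n}+\sum_{n=1}^ks_{\ell+n}x^{k-n},
\]
and $\deg q\leq\ell+k-2$. So Theorem~\ref{thm:B} gives all the conclusions of the main theorem of \cite{Muk}. If $\s$ has no negative entries, these are the angles used there. A negative entry $s_n$ is replaced in \cite{Muk} by the digit $d+s_n$, whereas we keep it as a signed digit.
\end{example}

\begin{example}\label{ex:sharp}
Let $\lambda=2\pi ir$ with $r\in\Z\setminus\{0\}$. Then $z_k=\lambda$ for $k\geq2$ and $D_k=\lambda^{k-1}$, so \eqref{eq:a1} gives $\Lambda'(0)=\lambda^2/2$. This agrees with the explicit value $\lambda_d=d(e^{2\pi ir/d}-1)$ found in \cite{Muk}. In particular $|\lambda_d-\lambda|\sim2\pi^2r^2/d$.
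\end{example}

\end{document}
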